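\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem*{GKM}{Theorem of Gallo, Kapovich and Marden}
\newtheorem{obstruction}{Obstruction}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb C)}
\newcommand{\SO}{\mathrm{SO}_3(\mathbb R)}
\newcommand{\Aut}{\mathrm{Aut}^+(\Gamma)}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\HP}{\mathrm{Hol}(\mathcal P(n_1,\ldots,n_k))}
\newcommand{\hS}{\widehat\Sigma}

\title[Merging branch points]{Holonomy of complex projective structures by merging branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

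\begin{document}

\begin{abstract}
We give a short proof of the theorem of Le Fils that determines the holonomies of complex projective structures on a closed surface with branch points of prescribed orders. Elementary representations are treated from scratch in two steps. We reduce them to connected sums of representations of tori, and we show that a single surgery merges the branch points of the resulting structures as far as the obstructions allow.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Holonomy of branched projective structures}
Let $\Sigma$ be a closed connected oriented surface of genus $g\geqslant0$, with fundamental group $\Gamma$. A \emph{branched projective structure} on $\Sigma$ is given by a representation $\rho:\Gamma\to\PSL$, its \emph{holonomy}, and a $\rho$-equivariant \emph{developing map} $f:\widetilde\Sigma\to\CP$ which near each point reads $z\mapsto z^{n+1}$ in suitable oriented coordinates. A point with $n\geqslant1$ is a \emph{branch point} of \emph{order} $n$. We write $\HP$ for the set of holonomies of the structures whose branch points have orders $n_1,\ldots,n_k$, and we put
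\[
d=\sum_i n_i,\qquad e=d+2-2g,\qquad N=1+\max_i n_i,
\]
with $N=1$ if $k=0$.

A representation is \emph{elementary} if, after conjugation, it is \emph{spherical} (with values in $\SO=\mathrm{PSU}_2$), \emph{affine} (fixing $\infty$) or \emph{dihedral} (preserving $\{0,\infty\}$). For the other representations we rely on the following result \cite{GKM}, whose proof in genus $2$ was completed in \cite{Pentagon}.

\begin{GKM}
A nonelementary representation is the holonomy of an unbranched structure if it lifts to $\SL$, and of a structure with one branch point, of order $1$, if it does not.
\end{GKM}

An affine representation $\gamma\mapsto\alpha(\gamma)z+t(\gamma)$ has a \emph{linear part} $\alpha$, and is \emph{Euclidean} if $|\alpha|=1$. It then has a volume $\Vol(\rho)$, recalled in Section~\ref{reminder}. Le Fils \cite{LF} lists six conditions that every $\rho\in\HP$ satisfies.

\begin{obstruction}\label{O1}
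The integer $d$ is even if and only if $\rho$ lifts to $\SL$.
\end{obstruction}
\begin{obstruction}\label{O2}
If $\rho$ is elementary then $e\geqslant0$, and if it is spherical then $e\geqslant1$.
\end{obstruction}
\begin{obstruction}\label{O3}
If $\rho(\Gamma)$ is finite, then $|\rho(\Gamma)|\,e\geqslant2N$.
\end{obstruction}
\begin{obstruction}\label{O4}
If $e=0$ and $\rho$ is Euclidean, then $\Vol(\rho)>0$.
\end{obstruction}
\begin{obstruction}\label{O5}
If $e=0$, $\rho$ is Euclidean, $\alpha(\Gamma)$ has finite order $n$ and the translations in $\rho(\Gamma)$ form a lattice $\Lambda$, then $n\Vol(\rho)\geqslant N\Area(\C/\Lambda)$.
\end{obstruction}
\begin{obstruction}\label{O6}
If $g=2$ and $\rho$ is dihedral, is not affine and lifts to $\SL$, then $(n_1,\ldots,n_k)\neq(2)$.
\end{obstruction}

\begin{theo}[Le Fils]\label{main}
A representation $\rho:\Gamma\to\PSL$ belongs to $\HP$ if and only if it satisfies these six conditions.
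\end{theo}

The proof in \cite{LF}, the only one we know of, classifies the mapping class group orbits for each finite subgroup of $\SO$ and for Euclidean groups with a lattice of translations. It then gives slit constructions adapted to each group. For the remaining elementary representations it also uses the orbit closure theorems of Previte and Xia \cite{PX}, Kapovich \cite{Kapovich} and Ghazouani \cite{Ghazouani}, and the refinement of Haupt's theorem to strata \cite{Periods,BJJP}.

We need none of these, and the refined Haupt theorem comes out as a special case. Apart from textbook facts, our only input is the theorem of Gallo, Kapovich and Marden, which \cite{LF} also assumes and which serves only for nonelementary representations. Two arguments replace the case analysis.

\subsection{Action of the mapping class group}
As in \cite{Kapovich,LF}, it is enough to realize one point of the orbit closure of $\rho$. We look for a point that is a connected sum of representations of tori. The delicate case is the spherical one. There we attach five vectors of $\R^4$ to $\rho$, and we simplify a linear relation between them by Dehn twists until two of them are parallel (Proposition~\ref{spherical}). Finite and infinite images are handled together.

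The idea of decreasing the coefficients of a minimal relation by braid moves is that of Lewis and Reiner \cite{LR}, who work in finite root systems and use a classification of such relations. A different, uniform proof of their result is in \cite{WY}. Limits of powers of a Dehn twist are used as in \cite{Goldman,PX}, and a finiteness argument like ours appears in \cite{PSW}. The normal forms for affine and dihedral representations, the rescaling argument and the use of the exponential map are adapted from \cite{LF}.

\subsection{Merging branch points}
A connected sum is easy to realize with simple branch points, all lying in one connected branched covering of a disc. If this covering has $m$ sheets, it can be exchanged for one with any orders $n_i<m$ of the same sum. Our main tool, Theorem~\ref{merge}, shows that one can always gain a sheet, unless the covering extends to the whole surface. That exception accounts for Obstructions~\ref{O3}, \ref{O5} and~\ref{O6}.

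Moving branch points with fixed holonomy is classical, see \cite{Tan,CDF}, and Lin \cite{Lin} merges nearby branch points of hyperbolic surfaces. We have not found Theorem~\ref{merge} in the literature.

Section~\ref{reminder} sets up notation and Section~\ref{orbits} gives the normal forms. Section~\ref{BPS} contains the surgeries, and Section~\ref{geom} the proof of Theorem~\ref{main}.

\section{Reminder on the mapping class group}\label{reminder}

\subsection{Sums of representations}
Let $a_1,b_1,\ldots,a_g,b_g$ be standard generators of $\Gamma$, and let $\Aut$ be the group of automorphisms induced by orientation preserving homeomorphisms. Two representations are \emph{equivalent} if they lie in one orbit of $\Aut\times\PSL$. The \emph{limits} of $\rho$ are the points of the closure of its orbit.

Representations $\rho_1,\rho_2$ of two surface groups define a representation $\rho_1\#\rho_2$ for the connected sum, which kills the neck. We write a representation of the torus as a commuting pair $(A,B)$, and we call the pair
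\begin{itemize}
\item a \emph{tube} if it is $(1,h)$ for some $h$;
\item a \emph{Klein pair} if $A$ and $B$ are distinct involutions;
\item \emph{flat} if it is $(z+u,z+w)$, and \emph{exponential} if it is $(\exp(u)z,\exp(w)z)$, with $\det(u,w)>0$ in both cases.
\end{itemize}
Every Klein pair is conjugate to $(-z,1/z)$. Its lifts to $\SL$ anticommute, whereas those of the other three kinds commute.

We use the following standard facts, see \cite{FM}. Summands can be permuted, and an automorphism of one summand extends to the sum. The group $\Aut$ acts on $H_1(\Sigma,\Z)$ through the full symplectic group, and primitive classes are represented by simple closed curves. A representation that kills a nonseparating simple closed curve has the form $\rho'\#(1,h)$ after an automorphism. Finally, sliding one foot of the tube along a loop $\gamma$ multiplies $h$ by $\rho'(\gamma)$. So if $h$ lies in the image of $\rho'$, then $\rho'\#(1,h)$ is equivalent to $\rho'\#(1,1)$.

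\subsection{Bending}
Let $\rho$ be spherical or Euclidean, and let $\gamma$ be a simple closed curve such that $\rho(\gamma)$ is a rotation of infinite order. The powers of $\rho(\gamma)$ are dense in a circle. Hence, if $T$ is the Dehn twist along $\gamma$, the representations $\rho\circ T^j$ stay in a compact set. Their accumulation points are the \emph{bendings} of $\rho$ along $\gamma$, and they still send $\gamma$ to $\rho(\gamma)$.

We say that $\rho'$ is \emph{derived} from $\rho$ if it is obtained by finitely many automorphisms and bendings. Then $\rho'$ is a limit of $\rho$, and
\begin{equation}\label{derived}
\text{$\rho'\in\Aut\cdot\rho$, or $\rho'(\Gamma)$ contains a rotation of infinite order.}
\end{equation}

\subsection{Volume}
For Euclidean $\rho$ we set $\Vol(\rho)=\int_\Sigma f^*(dx\wedge dy)$, where $f:\widetilde\Sigma\to\C$ is any smooth equivariant map. By Stokes' theorem this does not depend on $f$. The volume is continuous and $\Aut$-invariant, so derived representations have the same volume. It is additive under sums, vanishes on tubes, and equals $\det(u,w)$ on $(z+u,z+w)$.

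\section{Mapping class group orbits of elementary representations}\label{orbits}

\subsection{Euclidean representations}

\begin{lemma}\label{linear}
From a Euclidean representation with nontrivial linear part one can derive a sum $(1,h)\#\chi$, where $h$ is a rotation and $\chi$ takes its values in the translations.
\end{lemma}

\begin{proof}
It suffices to make $\alpha$ trivial on all generators but $b_1$. The surface relation then says that the translation $\rho(a_1)$ commutes with the rotation $\rho(b_1)$, so $\rho(a_1)=1$.

If $\alpha$ has finite image, lift it to a class in $H^1(\Sigma,\Z)$. This class is a multiple of a primitive one, and a symplectic change of basis does the job.

Otherwise we may assume that $\alpha(b_1)$ has infinite order. Bending along $\gamma$ can multiply $\alpha$ by the character $x\mapsto\mu^{\langle x,\gamma\rangle}$, for any $\mu$ of modulus $1$. Let $\{c,c'\}=\{a_j,b_j\}$ with $j\geqslant2$. On one of the classes $c$ and $c+b_1$, the value of $\alpha$ has infinite order. Bending along that class changes $\alpha$ only on $c'$ and $a_1$, and lets us set $\alpha(c')=1$. We do this for every $c'$, and then bend along $b_1$ to set $\alpha(a_1)=1$.
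\end{proof}

The next lemma is in the spirit of Haupt's original argument \cite{Haupt}.

\begin{lemma}\label{haupt}
A representation $\chi:\Gamma\to\C$ by translations, of volume $V>0$, is after an automorphism a sum of flat pairs and tubes.
\end{lemma}

\begin{proof}
Call \emph{plane} a sublattice of $H_1(\Sigma,\Z)$ spanned by classes $a,b$ with $\langle a,b\rangle=1$. Its volume is $\det(\chi(a),\chi(b))$. The case $g=1$ is clear. For $g\geqslant2$ it suffices, by induction, to find a plane whose volume lies in $(0,V)$ or on which $\chi$ is not injective. Suppose that there is none.

Split $H_1(\Sigma,\Z)$ into orthogonal planes $P_j$ of volumes $v_j$, and let $S=\sum|v_j|$. As $\sum v_j=V$, we may assume that $v_1\geqslant V$ and $v_2\leqslant0$. For $u\in P_1$ and $w\in P_2$ put $\beta(u,w)=\det(\chi(u),\chi(w))$. The symplectic map $x\mapsto x+\langle x,u\rangle w+\langle x,w\rangle u$ gives a new splitting, in which $(v_1,v_2)$ is replaced with
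\[
(v_1-\beta(u,w),\ v_2+\beta(u,w)).
\]
So $\beta$ takes no value in $(0,V)$, since a multiple of such a value would bring $v_2$ into $(0,V)$. In particular each $\beta(u,\cdot)$ has discrete image, hence nontrivial kernel.

If $v_2=0$, then $\chi(P_2)$ lies in a real line. Taking $u$ with $\chi(u)$ off this line shows that $\chi$ is not injective on $P_2$. So $v_2<0$. The matrix of $\beta$ has determinant $\pm v_1v_2$, and in suitable bases it is triangular. Both diagonal entries are at least $V$ in absolute value. Hence $|v_2|\geqslant V^2/S$, and $\beta$ takes a value $\delta$ with $V\leqslant\delta\leqslant\max(v_1,|v_2|)$. The corresponding move decreases $S$ by $2\min(\delta,v_1,|v_2|)\geqslant2V^2/S$. This cannot be repeated forever.
\end{proof}

\subsection{Spherical representations}

\begin{prop}\label{spherical}
From every $\rho:\Gamma\to\SO$ one can derive a sum of tubes and at most one Klein pair.
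\end{prop}

\begin{proof}
Two commuting rotations form a Klein pair or share an axis, so the case $g=1$ follows from Lemma~\ref{linear}. For $g\geqslant2$ it suffices, by induction, to derive a representation that kills a nonseparating simple closed curve.

Embed in $\Sigma$ the double cover of a disc branched over five points, which has genus $2$ and one boundary component. The standard loops around the five points lift to arcs $y_1,\ldots,y_5$, all running from a boundary point $P$ to a boundary point $Q$. The curve $y_iy_{i+1}^{-1}$ is simple and nonseparating, and its Dehn twist is the lift of a half twist \cite[Section 9.4]{FM}. This twist replaces $(y_i,y_{i+1})$ with $(y_iy_{i+1}^{-1}y_i,\,y_i)$ and fixes the other arcs.

Extend $\rho$ to the paths with ends in $\{P,Q\}$. The images of the $y_i$ are unit quaternions $u_1,\ldots,u_5\in\R^4$, defined up to sign. Since $uv^{-1}u=2\langle u,v\rangle u-v$, the twist rotates the pair $(u_i,u_{i+1})$ in its plane by the angle between these vectors. We thus have two moves.
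\begin{enumerate}
\item[(a)] By a twist or its inverse, any vector $u$ can \emph{jump} over a neighbour $v$. Then $u$ is unchanged and $v$ becomes $v-2\langle u,v\rangle u$, up to sign.
\item[(b)] If the angle between two neighbours is not in $\pi\mathbb Q$, bending rotates the pair in its plane by any angle we wish.
\end{enumerate}

Let $s\leqslant5$ be the least size of a linearly dependent subfamily, over all tuples that these moves produce. By jumps we bring such a subfamily to the first $s$ places. If $s=2$, then $y_1y_2^{-1}$ is killed and we are done. Suppose that $s\geqslant3$, and consider the families $(u_1,\ldots,u_s)$ obtained by jumps among these places. Each is dependent, and its proper subfamilies are independent.

In each of them all angles lie in $\pi\mathbb Q$. Otherwise we make the two vectors concerned adjacent, and rotate them until their contribution to the relation is a multiple of one of them. This would decrease $s$. Moreover, all inner products lie in the field generated by the initial ones. A finitely generated field contains only finitely many numbers $\cos(\pi r)$ with $r\in\mathbb Q$, because its algebraic elements form a number field. So only finitely many Gram matrices occur.

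Let $\lambda_i>0$ be the $(s-1)$-dimensional volume spanned by the $u_j$ with $j\neq i$, and choose the family that minimizes $\sum\lambda_i$. By Cramer's rule we may choose the signs so that $\sum\lambda_iu_i=0$. Let $\lambda_r$ be the largest coefficient and put $c_i=\langle u_i,u_r\rangle$, so that $|c_i|<1$ for $i\neq r$. When $u_r$ jumps over $u_i$, its coefficient in the relation increases by $2\lambda_ic_i$. The other coefficients do not change, nor do the corresponding volumes. So the new volumes are the absolute values of the new coefficients.

Now $\sum_{i\neq r}\lambda_ic_i=-\lambda_r$, so the terms on one side of $r$ have a negative sum. Let $u_r$ jump towards that side, and stop as soon as its coefficient is less than $\lambda_r$. Each jump changes it by less than $2\lambda_r$, so it now lies in $(-\lambda_r,\lambda_r)$. This contradicts the minimality of $\sum\lambda_i$.
\end{proof}

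\subsection{Dihedral representations}

\begin{lemma}\label{dihedral}
Suppose that $\rho$ preserves $\{0,\infty\}$ and is not spherical. Then $\rho$ is equivalent to a sum of $s\geqslant1$ exponential pairs $(\exp(u_j)z,\exp(w_j)z)$, and of one of the pairs $(1,1/z)$ and $(-z,1/z)$ if it exchanges $0$ and $\infty$. Each $\det(u_j,w_j)$ can be taken arbitrarily large, independently of the others.
\end{lemma}

\begin{proof}
If $0$ and $\infty$ are exchanged, we may assume that $b_g$ is the only generator that does so, and that $\rho(b_g)=1/z$. The surface relation makes $\rho(a_g)$ commute with $1/z$, so $\rho(a_g)=\pm z$.

On the remaining handles $\rho(\gamma)=\alpha(\gamma)z$, and $\log|\alpha|\neq0$ because $\rho$ is not spherical. We may assume that $|\alpha(a_1)|\neq1$. For each $j$ with $|\alpha(a_j)|=1$, replace the classes $a_j,b_1$ with $a_j+a_1,b_1-b_j$. Now take logarithms $u_j,w_j$ of $\alpha(a_j),\alpha(b_j)$. As $\mathrm{Re}\,u_j\neq0$, adding a multiple of $2\pi i$ to $w_j$ makes $\det(u_j,w_j)$ as large as we like.
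\end{proof}

\section{Branched projective structures}\label{BPS}

\subsection{The Ehresmann--Thurston principle}
We include a proof of this classical principle in the branched setting.

\begin{prop}\label{ET}
If a limit of $\rho$ lies in $\HP$, then so does $\rho$.
\end{prop}

\begin{proof}
The set $\HP$ is invariant under equivalence, so we have to show that it is open. Let $f$ be a developing map with holonomy $\rho_0$, and let $\rho_j\to\rho_0$. Choose convergent lifts to $\SL$ of the images of the generators. For large $j$ the surface relator has the same sign for $\rho_j$ and $\rho_0$, so $M\mapsto\rho_j(\gamma)M\rho_0(\gamma)^{-1}$ is a well defined action of $\Gamma$ on $2\times2$ matrices.

Take a smooth compactly supported function $\phi$ on $\widetilde\Sigma$, locally constant near the branch points, with $\sum_\gamma\phi(\gamma^{-1}x)=1$. Put
\[
M_j(x)=\sum_{\gamma\in\Gamma}\phi(\gamma^{-1}x)\,\rho_j(\gamma)\rho_0(\gamma)^{-1}.
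\]
This map is equivariant and tends to the identity matrix in $C^1$ on compact sets. For large $j$, the map $x\mapsto M_j(x)\cdot f(x)$ is therefore well defined and $\rho_j$-equivariant. Near a branch point it is $f$ followed by a M\"obius map, and elsewhere it is an orientation preserving immersion.
\end{proof}

\subsection{Clusters}
From now on $G=\rho(\Gamma)$, and developing maps are defined on $\hS=\widetilde\Sigma/\ker\rho$, with the complex structure that makes them holomorphic. The group $G$ acts freely and properly on $\hS$, with quotient $\Sigma$. The \emph{translates} of a subset are its images under $G$.

\begin{defn}
A \emph{cluster} of degree $m$ is a compact connected subsurface $U\subset\hS$ such that
\begin{enumerate}
\item the sets $\gamma U$, $\gamma\in G$, are pairwise disjoint and their interiors contain all the branch points;
\item $f|_U$ is a branched covering $p:U\to\Delta$ of degree $m$ of a closed disc, followed by an immersion $\Delta\to\CP$.
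\end{enumerate}
\end{defn}

If $U$ has genus $\ell$ and $c$ boundary components, the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
d=m+c-2+2\ell.
\end{equation}
Let $p':U'\to\Delta$ be another connected branched covering, with the same boundary and the same total order $d$. By \eqref{RH}, the identification of the boundaries extends to a homeomorphism $U\to U'$. Replacing $p$ with $p'$ on $U$, and extending equivariantly, we get a new structure with the same holonomy. We call this a \emph{modification}. It can be undone by another modification.

The following lemma is a known case of the Hurwitz existence problem, see \cite{EKS,SXY}.

\begin{lemma}\label{disc}
Consider a covering of $\partial\Delta$ of degree $m$ with $c$ components. Let $1\leqslant n_1,\ldots,n_k<m$ have a sum $d$ that satisfies \eqref{RH} for an integer $\ell\geqslant0$. Then the covering extends to a connected branched covering of $\Delta$ of genus $\ell$, whose branch points have orders $n_1,\ldots,n_k$ and lie over any $k$ given interior points.
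\end{lemma}

\begin{proof}
We must write the monodromy $\pi\in\mathfrak S_m$ as a product of cycles of lengths $n_i+1$ that generate a transitive group. We reduce $\pi$ to the identity by multiplying it on the left by $d$ transpositions, in blocks of sizes $n_1,\ldots,n_k$. A block starts with a set $S$ consisting of one letter. Each of its steps uses a transposition $(x\,y)$ with $x\in S$ and $y\notin S$, and then adds $y$ to $S$. The product of a block is thus a cycle on the final $S$. As $n_i<m$, the set $S$ is a proper subset before every step.

In the first $c-1+2\ell$ steps we proceed as follows. If the current permutation has several cycles, we take $x$ and $y$ in different ones, which joins them. Such a choice exists, or else all letters would lie in one cycle. If it has a single cycle, any step splits it in two. We arrive at an $m$-cycle.

In each of the last $m-1$ steps, the current permutation $\sigma$ is a cycle with support $C$. We take $y\in C\setminus S$ with $x=\sigma(y)\in S$, which removes $y$ from the cycle. This is possible as long as $C$ meets both $S$ and its complement. For a block already under way, $C$ contains the complement of $S$ and keeps the letter $x$. We start each later block with a letter of $C$, and then $|C\cap S|=1$ throughout.

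We end with the identity. The last $m-1$ transpositions generate a transitive group, hence so do the products of the blocks.
\end{proof}

\begin{lemma}\label{factor}
Suppose that $f=f_W\circ q$, where $q:\hS\to W$ is continuous and $f_W:W\to\CP$ is a local homeomorphism of surfaces. Then on every cluster, $q$ factors through $p$.
\end{lemma}

\begin{proof}
The fibre product $\Delta\times_{\CP}W$ projects to $\Delta$ by a local homeomorphism. The image of $(p,q)$ in it is open, compact and connected. It is therefore a connected covering of $\Delta$, that is, a graph.
\end{proof}

\subsection{Merging branch points}

\begin{theo}\label{merge}
Let $X$ be a structure with a cluster, with holonomy $\rho$, developing map $f$ and total order $d=\sum n_i$. If $\rho\notin\HP$, then $f=f_W\circ q$, where $q:\hS\to W$ is a proper holomorphic map of degree $m<N$ onto a connected Riemann surface and $f_W:W\to\CP$ is a local biholomorphism.
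\end{theo}

\begin{proof}
By Lemma~\ref{factor}, a modification preserves the existence of such a factorization. We may thus replace $X$ with any structure obtained from it by successive modifications. By Lemma~\ref{disc}, the clusters of all these structures have degree less than $N$. So we may assume that $X$ has a cluster $p:U\to\Delta$ whose degree $m$ is maximal among them. Note that $m\leqslant\max n_i\leqslant d$.

We continue the fibres of $p$ analytically. A \emph{row} is either a translate of a fibre of $p$, counted with multiplicities, or a set of $m$ unbranched points of $\hS$ on which $f$ is constant. Its \emph{value} is its image under $f$. When the value moves slightly, the row follows in a unique way. So the rows form a surface in the $m$-th symmetric power of $\hS$, on which the value is a local homeomorphism $f_W$. Let $W$ be the union of the components that contain a translate of a fibre of $p$. The group $G$ acts properly on $W$, with connected quotient.

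\medskip
\emph{Step 1: distinct rows of $W$ are disjoint.} Suppose that they are not. We will construct a cluster of degree $m+1$.

If a row meets its translate by $\gamma\neq1$, its value is fixed by $\gamma$. Such rows therefore form a closed discrete subset of $W$. Remove them and divide by $G$. We obtain a connected surface $V$, which contains $\Delta$ as the set of fibres of $p$, and each point of $V$ defines a subset of $\Sigma$. Two distinct points of $V$ \emph{clash} if their subsets meet. The clashing pairs form a closed subset of $V\times V$, and $\Delta$ contains none.

Call a point \emph{generic} if no element of $G\setminus\{1\}$ fixes its value. All but countably many points are generic. Distinct rows can meet only at unbranched points, so they keep meeting when their common value moves. Hence there is a clashing pair of generic points.

We first isolate a single clash. Attach to $\partial\Delta$ a simple piecewise circular arc $J$ of generic points, otherwise disjoint from $\Delta$, so that $\Delta\cup J$ contains this pair. Cut $J$ at the first point $v$ at which a clash appears. Then every clash in $\Delta\cup J$ involves $v$. Let $v'\in\Delta\cup J$ clash with $v$, and represent $v$ and $v'$ by rows that meet. As $v$ is generic, the first row meets no other translate of the second. So the clashing pairs near $(v,v')$ are exactly the pairs $(x,\psi(x))$, where $\psi$ is the local homeomorphism that matches equal values.

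Let $I$ be a short final segment of $J$, from $u$ to $v$, and put
\[
K=\Delta\cup\overline{J\setminus I}\cup\psi(I).
\]
The arc $\psi(I)$ meets $\Delta\cup J$ only at $v'$, because no clash in $\Delta\cup J$ avoids $v$. So $K$ is contractible, and $u$ and $\psi(u)$ are free ends of it. They form its only clash. Indeed, a clash in $K$ involves a point of $\psi(I)$. If $I$ is short enough, the other point is close to a point of $\Delta\cup J$ that clashes with $v'$, that is, close to $v$. It therefore lies in $I\cap K=\{u\}$.

Represent $u$ and $\psi(u)$ by rows $R$ and $R'$ that meet. Let $B$ be a small closed disc around their value, and let $Z$ be the union of the sheets of $f$ over $B$ through the points of $R\cup R'$. By genericity, $Z$ embeds in $\Sigma$. The only points of $K$ whose subsets meet $Z$ are those of two end segments. These lie over two arcs that join the centre of $B$ to its boundary and are otherwise disjoint. Delete the inner half of both segments. What remains of $K$ has no clash, so we can thicken it to a closed disc $E\subset V$ with no clash.

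The rows over $E$ form a cluster $U_1\to E$ of degree $m$. Let $H$ and $H'$ be the tips of the two fingers of $E$ that enter $B$, viewed also as disjoint discs in $B$. In $\Sigma$, the cluster $U_1$ meets $Z$ exactly in the sheets of $R$ over $H$ and the sheets of $R'$ over $H'$.

We now modify $U_1$. Let $\pi$ be its monodromy around $\partial E$, read on the sheets of $R$, and let $c$ be the number of cycles of $\pi$. Choose sheets $a\in R\cap R'$ and $b\in R\setminus R'$, in different cycles of $\pi$ if $c\geqslant2$. Over $H$ we put one simple branch point, joining $a$ and $b$. It remains to fill in, over the boundary of the disc $\overline{E\setminus H}$, a covering with monodromy $(a\,b)\pi$, using total order $d-1$.

If $c\geqslant2$, this covering has $c-1$ components and \eqref{RH} holds with the same $\ell$. If $c=1$, it has two components. In that case $d\geqslant m$ forces $\ell\geqslant1$, and \eqref{RH} holds with $\ell-1$. In both cases Lemma~\ref{disc} gives a connected filling with $d-1$ simple branch points, which we place over $H'$. The filling is then connected over $H'$.

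After this modification $Z$ has become a branched covering of $B$, embedded in $\Sigma$ and containing all the branch points. Those over $H'$ join the $m$ sheets of $R'$ together, and the one over $H$ joins $b$ to them. The resulting component is a cluster of degree $m+1$, a contradiction.

\medskip
\emph{Step 2: the rows of $W$ cover $\hS$.} Their union $\Omega$ is open, is $G$-invariant and contains $GU$. By Step~1, sending a point to its row defines a proper branched covering $q:\Omega\to W$ of degree $m$.

Suppose that $\Omega\neq\hS$. Near a boundary point of $\Omega$, choose a small open disc $D_1\subset\Omega$ that has a point $z\notin\Omega$ on its boundary. We take it disjoint from $GU$ and from its other translates, and mapped by $f$ bijectively onto a round disc $D$. The rows through $D_1$ sweep out discs $D_1,\ldots,D_m$ outside $GU$, each mapped bijectively onto $D$. A point lies in at most $m$ of the sets $\gamma D_j$, $\gamma\in G$, because its row meets the corresponding disjoint sets $\gamma D_1$.

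Each $D_j$ is relatively compact. Otherwise there are points $x_n\in D_j$ and distinct $\gamma_n\in G$ such that $\gamma_nx_n$ converges to a point $x$. This point is unbranched, so it has a relatively compact neighbourhood $O$ that $f$ maps bijectively onto a round disc. For large $n$, the set $\gamma_nD_j$ contains the part of $O$ lying over the connected set $\gamma_nD\cap f(O)$. We cannot have $\gamma_nD\subset f(O)$, as $\gamma_nD_j$ would then lie in $O$. So the round discs $\gamma_nD$ approach $f(x)$ and also leave $f(O)$. They thus meet $f(O)$ in sets whose area is bounded below. This is impossible, since the sets $\gamma_nD_j$ cover $O$ at most $m$ times.

Now take rows whose point in $D_1$ tends to $z$. Along a subsequence, all their points converge. The limits are unbranched, and they are distinct because $f$ is locally injective there. So they form a row of $W$ that contains $z$, a contradiction.

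Hence $\Omega=\hS$, the surface $W$ is connected, and $f=f_W\circ q$.
\end{proof}

\section{Geometrization}\label{geom}

\subsection{The obstructions}\label{necessity}
Let $f$ be the developing map of a structure with branch points of orders $n_1,\ldots,n_k$. The bundle $f^*T\CP$ descends to a line bundle $L$ on $\Sigma$. The derivative $df$ is a holomorphic section of $T^*\Sigma\otimes L$ with $d$ zeros, so $\deg L=e$. Topologically, the flat $\CP$-bundle of $\rho$ is the sphere bundle of $L\oplus\R$. The obstruction $w_2$ to lifting $\rho$ is therefore $e$ modulo $2$, which gives Obstruction~\ref{O1}.

If $\rho$ is spherical, the Gauss--Bonnet formula shows that $\Sigma$ has area $2\pi e$, so $e>0$. If moreover $G$ is finite, then
\begin{equation}\label{deg1}
\deg(f:\hS\to\CP)=|G|\,e/2.
\end{equation}
This degree is at least $N$, which is Obstruction~\ref{O3}.

If $\rho$ is affine, $df$ is a meromorphic form with values in a flat line bundle, so its divisor has degree $2g-2$. This degree is also $d-2P$, where $P$ counts the poles of $f$ on $\Sigma$ with multiplicity. Hence $e=2P\geqslant0$, and $e=0$ exactly when $f$ omits $\infty$. A dihedral representation is affine on a cover of degree at most $2$, so Obstruction~\ref{O2} follows.

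If $e=0$ and $\rho$ is Euclidean, then $\Vol(\rho)$ is the area of a flat cone metric, which gives Obstruction~\ref{O4}. In the setting of Obstruction~\ref{O5}, the map $f$ descends to $\hS/\Lambda\to\C/\Lambda$, and $\hS/\Lambda$ is an $n$-fold cover of $\Sigma$. So
\begin{equation}\label{deg2}
\deg(f:\hS\to\C)=n\Vol(\rho)/\Area(\C/\Lambda),
\end{equation}
and this degree is again at least $N$.

Finally, suppose that $g=2$, that $\rho$ is dihedral, and that there is a single branch point $x$, of order $2$. Then $e=0$, so $f$ omits $0$ and $\infty$, and $(df/f)^2$ is a holomorphic quadratic differential on $\Sigma$ with divisor $4x$. In genus $2$ such a differential is a product of two holomorphic $1$-forms. Both have divisor $2x$, so it is a square. Thus $df/f$ is single valued on $\Sigma$, and $\rho$ fixes $0$ and $\infty$. This is Obstruction~\ref{O6}.

\subsection{Sums of simple structures}
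We use four building blocks. The \emph{sphere} $\CP$ has $e=2$. A flat pair is the holonomy of the \emph{flat torus} $\C/(\Z u+\Z w)$, with $e=0$ and developing image $\C$. Composing with $\exp$ realizes an exponential pair by an \emph{exponential torus}, with $e=0$ and developing image $\C^*$.

For the last block, let $\wp$ be the Weierstrass function of the lattice $2\Z[i]$. Its critical points are simple and form the set $\Z[i]$. Translations by $\Z[i]$ commute with $z\mapsto-z$ on $\C/2\Z[i]$, so they descend through $\wp$ to a group $(\Z/2)^2$ of M\"obius maps. Thus $\wp$ defines a structure on $\C/\Z[i]$ whose holonomy is a Klein pair. This \emph{Klein torus} has one simple branch point, $e=1$, and developing image $\CP$.

\begin{prop}\label{sum}
Let $X_1,\ldots,X_s$ be structures with holonomies $\rho_i$ and developing maps $f_i$, whose invariants $e$ add up to $\sum n_i+2-2g$, and let
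\[
\rho=\rho_1\#\cdots\#\rho_s\#(1,h_1)\#\cdots\#(1,h_t).
\]
Assume that $X_1$ has total order $d_1\leqslant1$, that $X_2,\ldots,X_s$ are spheres, flat tori or exponential tori, and that the image of $f_1$ is $G$-invariant if $t>0$. Then $\rho\in\HP$ in each of the following cases.
\begin{enumerate}
\item[(a)] Some $X_i$ is a sphere or a Klein torus, and $\rho$ satisfies the condition of Obstruction~\ref{O3}.
\item[(b)] All the $X_i$ are flat tori, and $\rho$ is Euclidean and satisfies the condition of Obstruction~\ref{O5}.
\end{enumerate}
\end{prop}

\begin{proof}
We first build a structure with a cluster. By sliding tubes, we may assume that $h_j=1$ for $j>r$, and that for $j\leqslant r$ the element $h_j$ is not in the group generated by the image of $\rho_1$ and $h_1,\ldots,h_{j-1}$.

Choose $y\in\CP$ in the image of every $f_i$ and fixed by no element of $G\setminus\{1\}$. If $X_1$ has a branch point, a small disc around it is a cluster, and after a modification we may assume that it has a lift with value $y$. In the universal covers, choose points $z_i$ with $f_i(z_i)=y$, taking for $z_1$ that branch point if it exists. For $j\leqslant r$ choose also $x_j$ with $f_1(x_j)=h_jy$. By the choice of $y$ and of the $h_j$, the points $z_1,x_1,\ldots,x_r$ have distinct projections to $X_1$.

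Let $\Delta$ be a small disc around $y$. Remove from the $X_i$ the discs around these $s+r$ points that are mapped onto $\Delta$ by $f_i$, respectively by $h_j^{-1}f_1$. Their boundaries form a covering of $\partial\Delta$ with $c=s+r$ components and of degree $m_0=c+d_1$. By Lemma~\ref{disc} we can glue in a connected covering $U\to\Delta$ of genus $t-r$ with simple branch points, unless $m_0=1$ and $t>0$.

That exception does not occur. In it, $X_1$ is the only summand, it is a sphere or a flat torus, and $G$ is the image of $\rho_1$. The right-hand side of \eqref{deg1} or \eqref{deg2} is then $1$, whereas $d=2t>0$ gives $N\geqslant2$. This contradicts (a) or (b).

We obtain a structure $X$ with cluster $U$, and \eqref{RH} shows that its invariant $e$ is the sum of those of the $X_i$. Its holonomy is $\rho_i$ on the $i$-th summand and is trivial on $U$. A loop that leaves $U$ at $z_1$, follows the projection of a path from $z_1$ to $x_j$ and returns to $U$ there has holonomy $h_j$. An isotopy of $X_1$ that drags the points $x_j$ back along these paths puts the loops in standard position. So the holonomy of $X$ is $\rho$, up to an automorphism.

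Suppose that $\rho\notin\HP$. Theorem~\ref{merge} gives $f=f_W\circ q$ with $\deg q=m<N$.

In case (a), let $X_i$ be a sphere or a Klein torus. Since $\rho_i$ has finite image, the part of $X_i$ outside the removed discs lifts to a compact subsurface of $\hS$. By Lemma~\ref{factor}, the restriction of $q$ to this subsurface extends over the removed discs. So a compact Riemann surface maps nonconstantly to $W$. Hence $W$ is compact, $f_W$ is bijective and $G$ is finite. By \eqref{deg1} we get $|G|\,e=2m<2N$, a contradiction.

In case (b), the map $f$ omits $\infty$ and pulls back the flat metric to a complete metric on $\hS$. As $q$ is a finite branched covering, $W$ is complete as well, so $f_W$ is an isometry onto $\C$. Hence $f$ is proper of degree $m$, and $G$ acts properly and cocompactly on $\C$. By Bieberbach's theorem its linear part is finite and its translations form a lattice. Now \eqref{deg2} contradicts the condition of Obstruction~\ref{O5}.
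\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $\rho$ satisfy the six conditions.

\subsection{Nonelementary holonomy}
The theorem of Gallo, Kapovich and Marden gives a structure $X_1$ with holonomy $\rho$ and total order $d_1\leqslant1$. By Obstruction~\ref{O1}, $d=d_1+2l$ for some $l\geqslant0$. If $l=0$ we are done. Otherwise we apply Proposition~\ref{sum}(a) to $X_1$ and $l$ spheres.

\subsection{Elementary holonomy with $e>0$}
We claim that $\rho$ has a limit $\rho'$ that is a sum of tubes, exponential pairs and at most one Klein pair, and that either is equivalent to $\rho$ or has infinite image.

If $\rho$ is spherical, this is Proposition~\ref{spherical} together with \eqref{derived}. If $\rho$ is dihedral and not spherical, it is Lemma~\ref{dihedral}. If $\rho$ is affine and not Euclidean, conjugating by homotheties shows that its linear part $\gamma\mapsto\alpha(\gamma)z$ is a limit of $\rho$, and Lemma~\ref{dihedral} applies to this limit.

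If $\rho$ is Euclidean, Lemma~\ref{linear} lets us derive $\chi$ or $(1,h)\#\chi$, where $\chi$ consists of translations and where we may take $h$ to fix $0$. If $\chi$ is trivial, the claim follows from \eqref{derived}. Otherwise we may assume that $\chi(a_g)\neq0$. Replace $b_g$ with $b_ga_g^j$ and rescale by $1/j$. As $j\to\infty$, the translation vector of $b_g$ tends to $\chi(a_g)$ and all the others tend to $0$. The limit is a sum of tubes with infinite image. This proves the claim.

The representation $\rho'$ satisfies the condition of Obstruction~\ref{O3}. Lifting to $\SL$ is a locally constant property, so $\rho'$ has a Klein summand exactly when $e$ is odd. Take the Klein torus if there is one, the exponential tori, and $\lfloor e/2\rfloor$ spheres. As $e>0$, we can choose the Klein torus or a sphere as $X_1$. Proposition~\ref{sum}(a) realizes $\rho'$, and Proposition~\ref{ET} realizes $\rho$.

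\subsection{Elementary holonomy with $e=0$}
By Obstruction~\ref{O2}, $\rho$ is not spherical.

Suppose first that $\rho$ is Euclidean, so that $\Vol(\rho)>0$. By Lemmas~\ref{linear} and~\ref{haupt} we derive a sum $\rho'$ of tubes and at least one flat pair. By \eqref{derived}, either $\rho'$ differs from $\rho$ by an automorphism or its linear part is infinite. In both cases it satisfies the condition of Obstruction~\ref{O5}. We conclude by Propositions~\ref{sum}(b) and~\ref{ET}.

Suppose now that $\rho$ is not Euclidean. If it is affine, Proposition~\ref{ET} allows us to replace it with its linear part. So Lemma~\ref{dihedral} applies, and there is no Klein summand because $d$ is even. Let $\rho'$ be the sum of the flat pairs $(z+u_j,z+w_j)$ for $1\leqslant j\leqslant s$, and of the tube $(1,-z)$ if the tube $(1,1/z)$ occurs in $\rho$. Let $n\in\{1,2\}$ be the order of its linear part. We can arrange that
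\[
n\Vol(\rho')\geqslant N\det(u_1,w_1).
\]
Indeed, if $s\geqslant2$ we take $\det(u_2,w_2)$ large. If $s=1$, then either $g=1$ and $N=1$, or $g=2$ and $n=2$. In the latter case $N=2$ by Obstruction~\ref{O6}.

A lattice that contains $u_1$ and $w_1$ has covolume at most $\det(u_1,w_1)$, so $\rho'$ satisfies the condition of Obstruction~\ref{O5}. By Proposition~\ref{sum}(b), it is the holonomy of a structure with branch points of orders $n_1,\ldots,n_k$. The developing map $f$ of this structure omits $\infty$, since $e=0$. Then $\exp\circ f$ is a developing map with the same branch points and with holonomy $\rho$. This completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{BJJP22}

\bibitem[BJJP22]{BJJP} M.~Bainbridge, C.~Johnson, C.~Judge and I.~Park, \emph{Haupt's theorem for strata of abelian differentials}, Israel J. Math. 252 (2022).

\bibitem[CDF14]{CDF} G.~Calsamiglia, B.~Deroin and S.~Francaviglia, \emph{Branched projective structures with Fuchsian holonomy}, Geom. Topol. 18 (2014), 379--446.

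\bibitem[EKS84]{EKS} A.~Edmonds, R.~Kulkarni and R.~Stong, \emph{Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. 282 (1984).

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GKM00]{GKM} D.~Gallo, M.~Kapovich and A.~Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000), 625--704.

\bibitem[Gha18]{Ghazouani} S.~Ghazouani, \emph{Mapping class group dynamics and the holonomy of branched affine structures}, Math. Z. 289 (2018).

\bibitem[Gol97]{Goldman} W.~Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. 146 (1997).

\bibitem[Hau20]{Haupt} O.~Haupt, \emph{Ein Satz \"uber die Abelschen Integrale 1. Gattung}, Math. Z. 6 (1920).

\bibitem[Kap20]{Kapovich} M.~Kapovich, \emph{Periods of abelian differentials and dynamics}, Contemp. Math. 744 (2020).

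\bibitem[LF20]{Periods} T.~Le Fils, \emph{Periods of abelian differentials with prescribed singularities}, arXiv:2003.02216.

\bibitem[LF21]{LF} T.~Le Fils, \emph{Holonomy of complex projective structures on surfaces with prescribed branch data}, arXiv:2103.11451.

\bibitem[LF23]{Pentagon} T.~Le Fils, \emph{Pentagon representations and complex projective structures on closed surfaces}, Ann. Inst. Fourier 73 (2023), 423--445.

\bibitem[LR16]{LR} J.~B.~Lewis and V.~Reiner, \emph{Circuits and Hurwitz action in finite root systems}, arXiv:1603.05969.

\bibitem[Lin26]{Lin} Y.~Lin, \emph{Goldman's ergodicity conjecture and branched developing maps}, arXiv:2611.20374.

\bibitem[PSW21]{PSW} A.~Patel, A.~Shankar and J.~P.~Whang, \emph{The rank two $p$-curvature conjecture on generic curves}, Adv. Math. 386 (2021).

\bibitem[PX02]{PX} J.~Previte and E.~Xia, \emph{Topological dynamics on moduli spaces II}, Trans. Amer. Math. Soc. 354 (2002).

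\bibitem[SXY22]{SXY} J.~Song, B.~Xu and Y.~Ye, \emph{A note on the Hurwitz problem and cone spherical metrics}, arXiv:2210.09700.

\bibitem[Tan94]{Tan} S.~P.~Tan, \emph{Branched $\mathbb{CP}^1$-structures on surfaces with prescribed real holonomy}, Math. Ann. 300 (1994).

\bibitem[WY21]{WY} P.~Wegener and S.~Yahiatene, \emph{Reflection factorizations and quasi-Coxeter elements}, arXiv:2110.14581.

\end{thebibliography}

\end{document}
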